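# A short proof that fluid limits of reversible processes concentrate on stationary points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Boudec proved that if reversible processes converge at each fixed time to a deterministic semi-flow, then every limit point of their stationary laws is concentrated on the stationary points of the semi-flow. We give a short, self-contained proof. One triangle inequality, followed by one exchange of the two time points, bounds the mean displacement of the semi-flow by the error of the fluid approximation. It then suffices to check that this error tends to zero.

## 1. The theorem

Let $E$ be a Polish space with metric $d$. Replacing $d$ by $\min(d,1)$, we assume $d\le 1$. Weak convergence is written $\Rightarrow$.

Let $(\varphi_t)_{t\ge0}$ be a *space continuous semi-flow*: each $\varphi_t:E\to E$ is continuous, $\varphi_0=\mathrm{id}$, and $\varphi_{s+t}=\varphi_s\circ\varphi_t$. Its stationary points form the closed set
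$$S=\{x\in E:\ \varphi_t x=x\ \text{ for all } t\ge0\}.$$

For each $N$, let $Y^N$ be an $E$-valued process with a closed set $E^N\subset E$ of initial states. It need not be Markov. For $x\in E^N$, the kernel $P^N_t(x,\cdot)$ is the law of $Y^N(t)$ given $Y^N(0)=x$.

The process $Y^N$ is *reversible* under a probability $\Pi^N$ if $\Pi^N(E^N)=1$ and, for every $t\ge 0$, a pair $(X,Y)$ with law $\Pi^N(dx)P^N_t(x,dy)$ satisfies
$$\mathbb E\,h(X,Y)=\mathbb E\,h(Y,X)\qquad\text{for all } h\in C_b(E\times E).$$
The semi-flow is *reversible* under $\Pi$ if the same identity holds for every $t$ when $X$ has law $\Pi$ and $Y=\varphi_tX$.

The convergence hypothesis of [1] is:

> **(H)** If $x_N\in E^N$ and $x_N\to x$, then $P^N_t(x_N,\cdot)\Rightarrow\delta_{\varphi_t x}$ for every $t\ge0$.

**Theorem** (Le Boudec [1, Theorem 2]). *Let each $Y^N$ be reversible under $\Pi^N$. Let $N\to\infty$ along a subsequence on which $\Pi^N\Rightarrow\Pi$ and (H) holds. Then $\Pi(S)=1$, and $\varphi$ is reversible under $\Pi$.*

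As in the proof in [1], hypothesis (H) is applied along the convergent subsequence. Section 4 explains why this reading is necessary.

## 2. Previous work and what is new

The only earlier proof I know at this generality is Le Boudec's [1]. It has two stages.

1. It proves that $\varphi$ is reversible under $\Pi$. This uses Skorokhod's representation theorem, an extension of (H) to test functions of two variables, and dominated convergence.
2. It proves separately [1, Theorem 1] that a reversible semi-flow is concentrated on $S$. For each non-stationary $x$, it chooses compatible balls around $x$, $\varphi_\tau x$ and $\varphi_{2\tau}x$. A product of cut-off functions then shows that a ball around $x$ is null, and a countable covering finishes the proof.

Without reversibility, Benaïm and Le Boudec [2] use the same Skorokhod argument to show that $\Pi$ is invariant. Concentration on fixed points is also known when the limiting dynamics has a suitable Lyapunov function, as in Attali [3]. No such function is assumed here.

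**What is new** is a direct proof based on inequality (1) below, which holds for each finite $N$.

- The inequality replaces the construction with balls and cut-off functions.
- Reversibility is used once, with one explicit test function, and is never passed to the limit. Reversibility of $\varphi$ becomes an immediate consequence of $\Pi(S)=1$.
- No representation, compactness or mapping theorem is invoked. The only auxiliary facts are (A) and (B) below, and both are proved here. Completeness of $E$, the Feller property and path regularity are not used.

The idea of comparing $x$ with $\varphi_{2t}x$ comes from [1], and fact (B) plays the role of the covering there. Swapping an exchangeable pair is familiar from Stein's method [4]. The closed sets in Step 2 are borrowed from the classical proof of the extended continuous mapping theorem, usually attributed to H. Rubin; see [5, Theorem 1.11.1].

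## 3. Proof

Throughout, $N$ runs along the given subsequence. We use two standard facts.

**(A)** *For closed $F$, $\limsup_N\Pi^N(F)\le\Pi(F)$. Equivalently, for open $G$, $\liminf_N\Pi^N(G)\ge\Pi(G)$.* To see this, integrate $\mathbf 1_F\le(1-k\,d(\cdot,F))^+$ against $\Pi^N$, let $N\to\infty$, and then let $k\to\infty$.

**(B)** *The support $K$ of $\Pi$ has $\Pi(K)=1$.* Here $K$ is the set of points all of whose open neighbourhoods have positive measure. Its complement is a union of null sets from a countable base.

Fix $t\ge0$ and write $f=\varphi_t$, so that $f^2=\varphi_{2t}$. Define
$$D(y,z)=d(y,z)+d(fy,fz),\qquad e_N(x)=\int D(y,fx)\,P^N_t(x,dy)\quad(x\in E^N).$$
Then $D$ is a continuous metric bounded by $2$, and $e_N(x)$ is the mean error of the fluid approximation started at $x$, measured in this metric.

**Step 1: the displacement is at most the error.** Let $(X,Y)$ have law $\Pi^N(dx)P^N_t(x,dy)$. Apply the triangle inequality, and then use reversibility to swap $X$ and $Y$ in the first term:
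$$
\begin{aligned}
\mathbb E\,d(X,f^2X)&\le \mathbb E\,d(X,fY)+\mathbb E\,d(fY,f^2X)\\
&=\mathbb E\,d(Y,fX)+\mathbb E\,d(fY,f^2X)=\mathbb E\,D(Y,fX).
\end{aligned}
$$
That is,
$$\int d(x,\varphi_{2t}x)\,\Pi^N(dx)\ \le\ \int e_N\,d\Pi^N. \tag{1}$$

**Step 2: the error tends to zero.** If $x_N\in E^N$ and $x_N\to x\in K$, then (H) and the continuity of $f$ give
$$e_N(x_N)\le\int D(y,fx)\,P^N_t(x_N,dy)+D(fx,fx_N)\longrightarrow0. \tag{2}$$
Fix $\varepsilon>0$ and consider the decreasing closed sets
$$F_m=\overline{\bigcup_{N\ge m}\{x\in E^N:\ e_N(x)>\varepsilon\}}.$$
Suppose some $x\in K$ lies in every $F_m$. Then, along infinitely many indices $N$, there are points $x_N\in E^N$ with $x_N\to x$ and $e_N(x_N)>\varepsilon$. By (A), every open ball around $x$ meets $E^N$ for all large $N$, so we can fill in the remaining indices while keeping $x_N\to x$. This contradicts (2).

Hence $\Pi(F_m)\downarrow0$ by (B). For $N\ge m$ we have $e_N\le\varepsilon+2\cdot\mathbf 1_{F_m}$ on $E^N$, so (A) gives
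$$\limsup_N\int e_N\,d\Pi^N\le\varepsilon+2\,\Pi(F_m).$$
Letting $m\to\infty$ and then $\varepsilon\to0$ shows that the right side of (1) tends to $0$.

**Step 3: conclusion.** The function $x\mapsto d(x,\varphi_{2t}x)$ is bounded, continuous and nonnegative. By (1) and Step 2, its integral against $\Pi$ is zero, so it vanishes everywhere on $K$. Since $t$ is arbitrary and $K$ does not depend on $t$, we get $K\subset S$. Thus $\Pi(S)=1$.

Finally, $h(x,\varphi_tx)=h(x,x)=h(\varphi_tx,x)$ for every $x\in S$, so $\varphi$ is reversible under $\Pi$. ∎

## 4. Remarks

These remarks are not needed for the proof.

**The other general results of [1].** Theorem 1 of [1] says that a space continuous semi-flow reversible under $\Pi$ has $\Pi(S)=1$. This is the special case
$$E^N=E,\qquad \Pi^N=\Pi,\qquad P^N_t(x,\cdot)=\delta_{\varphi_tx}.$$
Here $e_N=0$, so Step 2 can be omitted.

Corollary 1 of [1] says that if $(\Pi^N)$ is tight and $S=\{y^*\}$, then $\Pi^N\Rightarrow\delta_{y^*}$. It follows as usual: by Prokhorov's theorem every subsequence has a convergent further subsequence, and by the Theorem its limit is $\delta_{y^*}$.

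**A bound for finite $N$.** Step 1 uses neither (H) nor the convergence of $\Pi^N$. It also works for an unbounded compatible metric $d$, because $(X,Y)$ and $(Y,X)$ have the same law. If $\varphi_t$ is $L$-Lipschitz, then $D\le(1+L)d$. So, with $Y^N(0)$ distributed as $\Pi^N$,
$$\int d(x,\varphi_{2t}x)\,\Pi^N(dx)\le(1+L)\;\mathbb E\,d\big(Y^N(t),\varphi_t(Y^N(0))\big).$$
Any finite-time bound on the mean fluid error that is uniform in the initial state therefore bounds the mean stationary displacement at the same rate. No stability assumption on $\varphi$ is required.

**The reading of (H).** In [1], (H) is printed for sequences indexed by all positive integers, but the proof applies it to sequences indexed by the convergent subsequence. If the whole sequence $\Pi^N$ converges, there is no difference.

In general, the printed form implies the subsequence form at every $x$ with $d(x,E^N)\to0$, by filling in the missing indices. This covers every $x\in E$ in the usual applications, including the example in [1], where $E^N$ is the grid of mesh $1/N$ in a simplex. Our proof needs the subsequence form only at points of $K$.

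Without some such reading, the statement would be false. Take $E=[0,1]$ and $\varphi_tx=e^{-t}x$, so that $S=\{0\}$. Let $Y^N$ be constant in time, with $E^N=\{0\}$ for odd $N$ and $E^N=\{0,1\}$ for even $N$. It is reversible under the uniform law $\Pi^N$ on $E^N$. Every convergent full sequence $x_N\in E^N$ is eventually $0$, so (H) holds for full sequences. Yet the limit point $\frac12(\delta_0+\delta_1)$ is not concentrated on $S$. The formulation in Section 1 is exactly what the proof in [1] establishes.
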